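\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\U{\mathcal U}
\newcommand\V{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Stab}{\operatorname{Stab}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{pf}{\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{rmk}{\noindent\textbf{Remark}.}{\par\medskip}

\title{\textbf{Stability conditions, lengths and the braid group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

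\begin{abstract} \noindent
We give a short proof of Thomas's theorem that the stability conditions on the
category of an $A_k$-chain of 2-spherical objects have a component which is the
universal cover of the configuration space $C_{k+1}^0$, with deck group the braid
group of spherical twists. Loops are contracted by an explicit formula: we
intersect t-structures and average the length functions of the resulting hearts.
Neither the deformation theorem for stability conditions nor the faithfulness of
the braid group action is used. Faithfulness follows, as does the contractibility
of the whole space of stability conditions.
\end{abstract}

\maketitle


\section{Introduction}

Let $D$ be the triangulated category generated by an $A_k$-chain of spherical
objects in dimension 2, and let $C_{k+1}^0$ be the space of sets of $k+1$ distinct
points in $\C$ with sum zero. Thomas \cite{Th} constructed stability conditions on
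$D$ and proved that their connected component is the universal cover of
$C_{k+1}^0$, the deck transformations being the braid group action of \cite{KS},
\cite{ST}. We prove this again (Theorem \ref{main}) from one lemma about
t-structures (Lemma \ref{sort}) and one integral (\ref{average}). The same
argument shows that there are no other components and that the space is
contractible.

We quote only the basic properties of $D$ and of its twist functors, the
dictionary between stability conditions and hearts, and the fact that
$\pi_1(C_{k+1}^0)$ is the braid group. In particular the faithfulness of the braid
group action, which is what makes the cover universal in \cite{Th}, is here a
corollary.


\section{Background}

The usual proofs of the theorem have two halves. The first shows that the component
covers $C_{k+1}^0$. Thomas does this by following the stable objects across walls.
Bridgeland \cite{Br2} follows hearts instead, and treats all ADE diagrams. Both
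start from the deformation theorem of \cite{Br1}, and \cite{Br2} also draws on
arguments developed for K3 surfaces \cite{Br3}. The second half shows that the
cover is universal, by appeal to faithfulness. This was proved in \cite{KS},
\cite{ST} using intersection numbers of curves, and by Brav and H.~Thomas
\cite{BT} using the Garside normal form. The shortest proof we know is an
induction on positive words due to Nordskova and Volkov \cite{NV}.

Bridgeland suggested in \cite{Br2} that one might prove simple connectedness first
and deduce faithfulness. Qiu and Woolf \cite{QW} showed that the component is
contractible by a study of its stratification by hearts. That there is only one
component is due to Ishii, Ueda and Uehara \cite{IUU}; for other proofs see
\cite{AMY}, \cite{BDL}, \cite{HW}. So all our conclusions are known, and the
point of this paper is the route to them.

Here is the picture behind it, which is not needed for the proofs. A central
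charge $Z$ is a configuration of points $z_0,\ldots,z_k$. A generic direction
$\phi$ orders the points by their heights $\Im(e^{-i\pi\phi}z_a)$, and as $\phi$
turns we see the circular sequence of permutations of Goodman and Pollack
\cite{GP}. The points are recovered from their heights by
$$
z_a=2i\int_0^1e^{i\pi\phi}\,\Im(e^{-i\pi\phi}z_a)\,d\phi,
$$
as in the formula for the Steiner point of a convex body. Now replace the height
of each point by its \emph{rank} in the ordering. The new points are still
distinct, because any two change places just once in each half turn. But
differences of ranks are lengths of objects in the heart attached to $\phi$, so
the new formula makes sense for any monotone periodic family of t-structures, with
no central charge. Such families are easy to deform into one another: intersect
one with a translate of the other, and let the translation run from $-\infty$ to
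$+\infty$.

For this we need to know the t-structures on $D$. Lemma \ref{sort} is a version of
Mizuno's description of torsion classes over a preprojective algebra by the Weyl
group \cite{Mi}. The transitivity of the braid group on t-structures, and the idea
of proving it by reducing the range of degrees, are in \cite{AMY}, \cite{HW}. We
give direct proofs, in a form that applies to intersections. The use of a lattice
order to contract complexes on which the braid group acts is familiar from Garside
theory; see \cite{Be}, \cite{Ha}. What appears to be new is the passage from
t-structures back to central charges by averaging lengths.


\section{The category and its t-structures}

Take the path algebra over $\C$ of the doubled $A_k$ quiver, with all arrows in
degree 1. Identify the loops of length two at each vertex and kill all other paths
of length at least two. (For $k=1$ take $\C[x]/x^2$ with $x$ in degree 2.) As in
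\cite{Th}, $D=D_k^2$ is the smallest triangulated subcategory of the derived
category of differential graded modules containing the projectives
$P_1,\ldots,P_k$. Thus
\begin{equation} \label{homs}
\Hom^*(P_j,P_l)=\left\{\begin{array}{ll} \C\oplus\C[-2] & l=j, \\
\C[-1] & l=j\pm1, \\ 0 & \text{otherwise.} \end{array}\right.
\end{equation}
The twist $T_j$ sends $E$ to the cone of the evaluation map
$\Hom^*(P_j,E)\otimes P_j\to E$. The $T_j$ are autoequivalences satisfying the
braid relations \cite{KS}, \cite{RZ}, \cite{ST}, and so define an action of the
braid group $B_k$ on $k+1$ strands. By (\ref{homs}),
\begin{equation} \label{twist}
T_jP_j=P_j[-1],\qquad T_jP_l=P_l\ \ (|l-j|>1),\qquad
P_{j\pm1}\to T_jP_{j\pm1}\to P_j,
\end{equation}
where the last is a nonsplit triangle.

The classes $\alpha_j=[P_j]$ form a basis of $K(D)$, since their Euler pairings
$\chi$ give the nondegenerate Cartan matrix. Write $\alpha_j=e_j-e_{j-1}$, where
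$e_0,\ldots,e_k$ is the standard basis of $\Z^{k+1}$. Then $\chi$ is the dot
product and $T_j$ acts as the transposition $s_j$ of $e_{j-1}$ and $e_j$. The
\emph{roots} are the $e_b-e_a$ with $a\ne b$, and are \emph{positive} if $a<b$.
Note that $s_j$ permutes the positive roots other than $\alpha_j$.

Subcategories will be full and closed under isomorphism, and $\langle\ \rangle$
denotes closure under extensions. By an \emph{aisle} we mean the subcategory $\U$
of objects in degrees $\le0$ for a bounded t-structure. Its \emph{heart} consists
of the $E\in\U$ with $\Hom(\U[1],E)=0$. Recall that a heart determines its aisle,
and that one heart cannot properly contain another. If the heart of $\U$ has
finite length, the length of its objects defines a linear map
$$
\ell_\U\colon K(D)\to\Z,\qquad\text{with}\quad\ell_{\U[1]}=-\ell_\U.
$$
The first lemma is standard.

\begin{lem} \label{standard}
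$\A=\langle P_1,\ldots,P_k\rangle$ is a heart of finite length whose simple
objects are the $P_j$.
\end{lem}

\begin{pf}
Any object has a filtration with factors shifts of the $P_j$; take a shortest one.
If a factor $P_j[m]$ is followed by $P_l[n]$ with $m<n$, they are glued by a map
$P_l[n]\to P_j[m+1]$. By (\ref{homs}) this is zero or an isomorphism, and an
isomorphism would let us delete both factors. So we may swap them, and repeat
until the shifts are nonincreasing. The existence of such filtrations, with
$\Hom^{<0}(\A,\A)=0$, characterises hearts (\cite{Br1} Lemma 3.2). The linear map
sending each $\alpha_j$ to 1 is a positive integer on nonzero objects of $\A$, so
the $P_j$ are simple.
\end{pf}

We write $D^{\le n}$, $D^{\ge n}$ and $H^n$ for this t-structure. Since
$D^{\le-1}=\langle P_l[n]:n\ge1,\ 1\le l\le k\rangle$, checking on generators with
(\ref{twist}) gives
\begin{equation} \label{tilt}
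T_jD^{\le-1}=\langle D^{\le-1},P_j\rangle,\qquad T_j\A\subset D^{\ge0}.
\end{equation}
In the next two results we do not assume that the given subcategory is an aisle.

\begin{lem} \label{sort}
Let $\V$ be closed under extensions, with $D^{\le-1}\subset\V\subset D^{\le0}$,
and let $R(\V)$ be the set of roots which are classes of objects of $\A\cap\V$.
Then $\V=gD^{\le-1}$ for a product $g$ of at most $|R(\V)|$ of the twists, and
\begin{equation} \label{inv}
R(\V)=\{\text{positive roots }\alpha:\ \ell_\V(\alpha)>0\}.
\end{equation}
\end{lem}

\begin{pf}
We use induction on $|R(\V)|$. If $\V=D^{\le-1}$ then $g=1$ will do, and both
sides of (\ref{inv}) are empty. Otherwise pick $E\in\V$ with $H^0(E)\ne0$, and a
simple quotient $P_j$ of $H^0(E)$. The cone of $E\to P_j$ lies in
$D^{\le-1}\subset\V$, so $P_j\in\V$ and $\alpha_j\in R(\V)$. By (\ref{tilt}),
$$
T_jD^{\le-1}\subset\V\subset D^{\le0}\subset T_jD^{\le0},
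$$
so $\V'=T_j^{-1}\V$ satisfies our hypotheses too. Also
$T_j(\A\cap\V')\subset D^{\ge0}\cap\V=\A\cap\V$. As $R(\V')$ contains only
positive roots, we get
$$
s_jR(\V')\subset R(\V)\setminus\{\alpha_j\}.
$$
Induction applied to $\V'$ now gives the first claim.

Since $\V[1]\subset D^{\le-1}$, the objects of $\A\cap\V$ lie in the heart of
$\V$. This gives the inclusion $\subset$ in (\ref{inv}). Conversely, let
$\alpha\ne\alpha_j$ be a positive root with $\ell_\V(\alpha)>0$. Then $s_j\alpha$
is positive and $\ell_{\V'}(s_j\alpha)=\ell_\V(\alpha)>0$. So $s_j\alpha\in R(\V')$
by induction, and $\alpha\in R(\V)$.
\end{pf}

\begin{prop} \label{aisles}
Let $\U$ be closed under extensions and $[1]$, with
$D^{\le a}\subset\U\subset D^{\le b}$ for some $a,b$. Then $\U=gD^{\le0}$ for some
$g\in B_k$. In particular every aisle has this form, and the intersection of two
aisles is an aisle.
\end{prop}

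\begin{pf}
Lemma \ref{sort} with $\V=D^{\le0}$ shows that all the $D^{\le n}$ lie in one
orbit, which is therefore closed under shifts. So we may take $a=-1$ and use
induction on $b$, the case $b=-1$ being trivial. For $b\ge0$ the Lemma applies to
$\V=\langle D^{\le-1},\U[b]\rangle$ and gives $\V=gD^{\le-1}$. From
$\V\subset\U\subset\V[-b]$ we get $D^{\le-1}\subset g^{-1}\U\subset D^{\le b-1}$,
which completes the induction.

If $\U$ is an aisle then, by boundedness, there is an $n$ such that $P_j[n]\in\U$
and $\Hom(\U,P_j[-n])=0$ for all $j$. Thus
$D^{\le-n}\subset\U\subset D^{\le n-1}$. So aisles satisfy the hypotheses, and
hence so does the intersection of two of them.
\end{pf}

Every heart is therefore some $g\A$, of finite length with simple objects $gP_j$.
For any aisle $\U$ and root $\alpha$ we have the following.
\begin{itemize}
\item[(A1)] One of $\pm\alpha$ is a sum of at most $k$ classes of simple objects
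of the heart of $\U$. So $0<|\ell_\U(\alpha)|\le k$.
\item[(A2)] There are finitely many aisles between $\U[1]$ and $\U$.
\item[(A3)] If $\U[1]\subset\V'\subset\V\subset\U$ are aisles and
$\ell_\U(\alpha),\,\ell_{\V'}(\alpha)>0$, then $\ell_\V(\alpha)>0$.
\end{itemize}
Indeed $B_k$ permutes the roots, so we may take $\U=D^{\le0}$. Then (A1) is clear,
(A2) follows from the bound on $g$ in Lemma \ref{sort}, and (A3) follows from
(\ref{inv}) because $R(\V')\subset R(\V)$.


\section{Stability}

\begin{defn}[\cite{Br1}]
A \emph{stability condition} $\sigma=(Z,\cP)$ on $D$ is a linear map
$Z\colon K(D)\to\C$ with additive subcategories $\cP(\phi)$, $\phi\in\R$, of
\emph{semistable} objects, such that
\begin{itemize}
\item[(a)] $\cP(\phi+1)=\cP(\phi)[1]$,
\item[(b)] $Z(E)\in\R_{>0}\,e^{i\pi\phi}$ for $0\ne E\in\cP(\phi)$,
\item[(c)] each $E\ne0$ has a finite filtration by triangles whose factors are
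nonzero and semistable, with phases strictly decreasing from $\phi^+(E)$ to
$\phi^-(E)$,
\item[(d)] $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$.
\end{itemize}
\end{defn}

For an interval $I$ put $\cP(I)=\langle\cP(\phi):\phi\in I\rangle$. We use the
following dictionary (\cite{Br1} Section 3, Propositions 2.4 and 5.3). For each
$\theta\in\R$, $\cP(>\!\theta)$ is an aisle with heart $\cP(\theta,\theta+1]$.
Conversely, let $\cH$ be a heart of finite length, and let $Z$ send its simple
objects to nonzero numbers with phase in $(\theta,\theta+1]$. Then there is a
unique stability condition $(Z,\cP)$ with $\cP(\theta,\theta+1]=\cH$. For
$0\ne E\in\cH$, $\phi^+(E)$ is the largest phase of $Z$ on a nonzero subobject of
$E$, and $\phi^-(E)$ is the smallest on a nonzero quotient.

For any stability condition on $D$, the charges of the $k$ simple objects of
$\cP(0,1]$ lie in some open half plane. So there is a $c>0$ with
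\begin{equation} \label{support}
|Z(E)|\ge c\cdot\operatorname{length}(E)\qquad\text{for all }E\in\cP(0,1].
\end{equation}
Hence the charges of semistable objects have no limit point, which is the extra
axiom imposed in \cite{Th}. The local finiteness of \cite{Br1} is also automatic,
as all hearts have finite length.

The set $\Stab(D)$ of stability conditions has the topology in which
$\sigma'\to\sigma$ means that $Z'\to Z$ and that
$$
d(\sigma,\sigma')=\sup_{E\ne0}\,\max_\pm\,
|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|\ \in[0,\infty]
$$
tends to zero. This is the topology of \cite{Br1} Section 6, since
(\ref{support}) makes the norm used there on central charges finite. The braid
group acts by homeomorphisms, as do the rotations
$(Z,\cP)\mapsto(e^{-i\pi\theta}Z,\cP(\,\cdot+\theta))$. If
$d(\sigma,\sigma')\le\epsilon$ then
\begin{equation} \label{between}
\cP(>\!\phi+\epsilon)\subset\cP'(>\!\phi)\subset\cP(>\!\phi-\epsilon)
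\qquad\text{for all }\phi.
\end{equation}


\section{The example}

We check that the stability conditions which single out the component in \cite{Th}
are points of $\Stab(D)$. Nothing else depends on this section.

Put $P_{aa}=P_a$. Inductively (\ref{homs}) gives
$\Ext^1(P_{b+1},P_{ab})=\Ext^1(P_{b+1},P_b)=\C$, and we let $P_{a,b+1}\in\A$ be the
nonsplit extension. Fix $m_j>0$ and $\phi_1<\ldots<\phi_k<\phi_1+1$, and choose
$\theta$ with all $\phi_j\in(\theta,\theta+1)$. By the dictionary there is a
stability condition with $\cP(\theta,\theta+1]=\A$ and $Z(P_j)=m_je^{i\pi\phi_j}$.

\begin{prop} \label{example}
Its stable objects are the shifts of the $P_{ab}$, and its semistable objects are
the direct sums of stable objects of equal phase. So it is the stability condition
defined in \cite{Th} Section 5.
\end{prop}

\begin{pf}
The nonzero subobjects of $P_{ab}$ are the $P_{ac}$ with $c\le b$. Indeed, by
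induction any other would be an extension of $P_b$ by $0$ or by some $P_{ac}$ with
$c<b-1$. This splits by (\ref{homs}), and so would split $P_{ab}\to P_b$. As the
$\phi_j$ increase, it follows that $P_{ab}$ is stable.

The Calabi-Yau duality $\Hom^n(E,F)\cong\Hom^{2-n}(F,E)^*$ of $D$ gives, for
$E,F\in\A$,
$$
\chi(E,F)=\dim\Hom(E,F)+\dim\Hom(F,E)-\dim\Ext^1(E,F).
$$
If $E\in\A$ is stable then $\chi(E,E)\le2$, so $[E]$ is a positive root $[P_{ab}]$.
Then $\chi(E,P_{ab})=2$ forces a nonzero map in one direction between these stable
objects of equal phase, so $E\cong P_{ab}$. If $P_{ab}$ and $P_{cd}$ have the same
phase, then the intervals $[a,b]$, $[c,d]$ are either equal, when $\chi=2$, or one
lies in the interior of the other, when $\chi=0$. In both cases $\Ext^1=0$, so
extensions between them split.
\end{pf}

\begin{rmk}
These examples are also constructed in \cite{Th} in dimensions $N\ge3$, where
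$\Ext^1(P_j,P_l)=0$ unless $l=j-1$. Lemma \ref{standard} and the first paragraph
above are unchanged, and the Proposition holds because every object of $\A$ is now
a direct sum of $P_{ab}$s. To see this, note that $\Ext^1(P_j,P_{ab})=0$ unless
$b=j-1$, and that the surjections $P_{a,j-1}\to P_{a',j-1}$ induce isomorphisms on
$\Ext^1(P_j,\,\cdot\,)$. So an automorphism of a sum of $P_{ab}$s moves any
extension class from $P_j$ into a single summand, and induction on length applies.
\end{rmk}


\section{Deforming the stability condition}

Let $X\subset\Hom(K(D),\C)$ be the set of $Z$ which vanish on no root. Writing
$Z(e_b-e_a)=z_b-z_a$ identifies $X$ with the space of ordered tuples
$(z_0,\ldots,z_k)$ of distinct points with sum zero. By (A1) every central charge
lies in $X$, so forgetting the order gives a continuous $B_k$-invariant map
$$
p\colon\Stab(D)\to C_{k+1}^0.
$$
This is the map of \cite{Th}: up to translation, $p(\sigma)$ consists of $0$ and
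the $Z(P_{1b})$.

\begin{prop} \label{cover}
$p$ is a covering map, and $B_k$ acts transitively on its fibres.
\end{prop}

\begin{pf}
Let $C(\theta)$ be the set of configurations whose heights
$\Im(e^{-i\pi\theta}z_a)$ are distinct. These open sets cover $C_{k+1}^0$. For a
heart $\cH$ put
$$
V_\theta(\cH)=\{\sigma:\ \cH\subset\cP(\theta,\theta+1)\}.
$$
This is open, being given by $\theta<\phi^\pm(S)<\theta+1$ for the $k$ simple
objects $S$ of $\cH$, and its points have $\cP(\theta,\theta+1]=\cH$. By (A1),
$p(\sigma)\in C(\theta)$ if and only if no simple object of $\cP(\theta,\theta+1]$
has phase $\theta+1$. So $p^{-1}C(\theta)$ is the disjoint union of the
$V_\theta(\cH)$, and $B_k$ permutes these transitively by Proposition
\ref{aisles}. After a rotation, it remains to show that
$p\colon V_0(\A)\to C(0)$ is a homeomorphism.

Numbering points by height identifies $C(0)$ with
$\{Z:\Im Z(P_j)>0\ \forall j\}$, so the map is bijective by the dictionary. If
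$Z'\to Z$ in this set then, by (\ref{support}), $Z'(E)/Z(E)\to1$ uniformly in
$0\ne E\in\A$. So the phases of all subobjects and quotients converge uniformly,
and hence so do $\phi^\pm$ on $\A$. For any $0\ne E\in D$, $\phi^\pm(E)$ are those
of its first and last nonzero terms $H^n(E)[-n]$. Thus the inverse is continuous.
\end{pf}

Let $\sigma_0\in V_0(\A)$ have $Z(P_l)=i$ for all $l$, so that $p(\sigma_0)$ is a
column of equally spaced points. Let $\gamma_j$ be the loop which turns $z_{j-1}$
and $z_j$ anticlockwise through $\pi$ about their midpoint. These loops are the
standard generators of $\pi_1(C_{k+1}^0)=B_k$ \cite{FN}. The next calculation is
an explicit form of the wall crossing in \cite{Th}, \cite{Br2}.

\begin{lem} \label{half}
The lift of $\gamma_j$ starting at $\sigma_0$ ends at $T_j\sigma_0$.
\end{lem}

\begin{pf}
Along $\gamma_j$, for $0\le t\le1$, we have $Z_t(P_l)=i$ if $|l-j|>1$, and
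$$
Z_t(P_j)=ie^{i\pi t},\qquad Z_t(P_{j\pm1})=\tfrac i2(3-e^{i\pi t}),\qquad
Z_t(T_jP_{j\pm1})=\tfrac i2(3+e^{i\pi t}).
$$
The first has phase $t+\frac12$ and the other two have phase in
$(\frac14,\frac34)$. So $Z_t$ lifts to $V_{1/4}(\A)$ for $t<\frac34$, starting at
$\sigma_0$, and to $V_0(T_j\A)$ for $t>\frac12$, ending at $T_j\sigma_0$.

Consider the first lift for $\frac12<t<\frac34$. The $P_l$ are stable, so
$T_jP_j=P_j[-1]$ and the $T_jP_l=P_l$ with $|l-j|>1$ lie in $\cP(0,1)$. By
(\ref{twist}) the only nonzero subobjects of $T_jP_{j\pm1}$ in $\A$ are itself and
$P_{j\pm1}$. Both have phase less than 1, so it too lies in $\cP(0,1)$. Thus the
first lift is in $V_0(T_j\A)$ here, and the two lifts agree.
\end{pf}

We come to the contraction of loops.

\begin{defn}
A \emph{flag} $\U$ is a family of aisles $\U_\phi$, $\phi\in\R$, with
$\U_\phi\supset\U_\psi$ for $\phi\le\psi$ and $\U_{\phi+1}=\U_\phi[1]$. Its
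\emph{average} is
\begin{equation} \label{average}
W_\U=i\int_0^1e^{i\pi\phi}\,\ell_{\U_\phi}\,d\phi\ \in\ \Hom(K(D),\C).
\end{equation}
\end{defn}

By (A2) a flag jumps finitely often in any bounded interval, so the integral
exists. The integrand has period 1, so any interval of length 1 can replace
$[0,1]$.

\begin{lem} \label{flags}
Let $\U$ be a flag.
\begin{itemize}
\item[(i)] $W_\U\in X$.
\item[(ii)] If $\U_\phi=\cP(>\!\phi)$ for a stability condition $(Z,\cP)$, then
the line segment from $Z$ to $W_\U$ lies in $X$.
\item[(iii)] If $\U'$ is a flag with
$\U_{\phi+\epsilon}\subset\U'_\phi\subset\U_{\phi-\epsilon}$ for all $\phi$, then
$W_{\U'}-W_\U=O(\epsilon)$, with a constant depending only on $\U$.
\end{itemize}
\end{lem}

\begin{pf}
Fix a root $\alpha$ and put $h(\phi)=\ell_{\U_\phi}(\alpha)$. This never vanishes,
by (A1), and $h(\phi+1)=-h(\phi)$.

(i) Changing the sign of $\alpha$, assume $h(0)>0$. By (A3) the $\phi\in[0,1]$
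with $h(\phi)>0$ form an interval, from $0$ to $\psi$ say. Then $h<0$ on
$(\psi,1]$, so $h>0$ on all of $(\psi-1,\psi)$. Therefore
\begin{equation} \label{positive}
\Re\big(e^{-i\pi\psi}W_\U(\alpha)\big)=
\int_{\psi-1}^\psi\sin\big(\pi(\psi-\phi)\big)\,h(\phi)\,d\phi\ >\ 0.
\end{equation}

(ii) Now choose $\psi$ with $Z(\alpha)\in\R_{>0}\,e^{i\pi\psi}$. For
$\phi\in(\psi-1,\psi)$ the phase $\psi$ lies in $(\phi,\phi+1)$, so it is $\alpha$
rather than $-\alpha$ which is a sum of simple classes of $\cP(\phi,\phi+1]$. Thus
$h(\phi)>0$, and (\ref{positive}) holds for this $\psi$. So $Z(\alpha)$ and
$W_\U(\alpha)$ both lie in the half plane $\Re(e^{-i\pi\psi}z)>0$.

(iii) If $\U$ has $r$ jumps modulo 1, then $\U'_\phi=\U_\phi$ except within
$\epsilon$ of these. By (A1), $|W_{\U'}(\alpha)-W_\U(\alpha)|\le4kr\epsilon$.
\end{pf}

\begin{thm} \label{main}
$\Stab(D)$ is connected, and so is the component containing the stability
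conditions of Proposition \ref{example}. It is contractible, and $p$ makes it the
universal cover of $C_{k+1}^0$. The action of $\pi_1(C_{k+1}^0)=B_k$ by deck
transformations is the action of \cite{KS}, \cite{ST}: $\gamma_j$ acts as $T_j$.
\end{thm}

\begin{pf}
By Lemma \ref{half} each $T_j$ preserves the path component of $\sigma_0$. By
Proposition \ref{cover} this component therefore contains a whole fibre of $p$.
As the base is path connected, so is $\Stab(D)$.

Let $f\colon S^n\to\Stab(D)$, $x\mapsto(Z_x,\cP_x)$, be continuous, with $n\ge1$,
and fix $o\in S^n$. Since $S^n$ is compact and connected there is an $M$ with
$d(f(x),f(o))\le M$ for all $x$. By Proposition \ref{aisles},
$$
\U^{x,t}_\phi=\cP_x(>\!\phi)\,\cap\,\cP_o(>\!\phi+t),\qquad
x\in S^n,\ \ t\in[-M,M],
$$
defines a flag $\U^{x,t}$. Its average $W_{x,t}$ lies in $X$ by Lemma
\ref{flags}(i), and is continuous in $(x,t)$ by (\ref{between}) and Lemma
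\ref{flags}(iii). Again by (\ref{between}),
$$
\U^{x,-M}_\phi=\cP_x(>\!\phi),\qquad\U^{x,M}_\phi=\cP_o(>\!\phi+M).
$$
So $W_{x,M}$ does not depend on $x$, while by Lemma \ref{flags}(ii) the linear
homotopy from $Z_x$ to $W_{x,-M}$ stays in $X$. Hence $x\mapsto Z_x$ is
null-homotopic in $X$, and $p\circ f$ is null-homotopic in $C_{k+1}^0$. Lifting
the homotopy deforms $f$ to a map into a fibre of $p$, which is constant.

The case $n=1$ shows that $p$ is the universal cover. All $n$ together show that
the manifold $\Stab(D)$ is contractible, by Whitehead's theorem. Finally
$\gamma_j$ acts as the unique deck transformation taking $\sigma_0$ to the end of
its lift. Since $T_j$ is a deck transformation, Lemma \ref{half} says that this is
$T_j$.
\end{pf}

The fundamental group acts freely on the universal cover, so $B_k$ acts freely on
$\Stab(D)$. This recovers the faithfulness of its action on $D$ \cite{KS},
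\cite{ST}. Contractibility recovers the classical fact that $C_{k+1}^0$ is a
$K(B_k,1)$ \cite{FN}.


\end{document}
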